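\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PVI}{$\text{\rm P}_{\text{\rm VI}}$}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Higher genus Painlev\'e curves and their smallest plane models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will list all the curves of genus at least two that arise from algebraic
solutions of the sixth Painlev\'e equation, and find the least degree of a plane
model of each one outside the Picard--Hitchin family. In particular the genus
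seven icosahedral curve, previously known as an octic, is a sextic with three
nodes.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic solution $y(t)$ of the sixth Painlev\'e equation (\PVI) determines a
smooth compact curve $\Pi$ with function field $\IC(y,t)$, together with a Belyi
map
$$t:\Pi\longrightarrow\IP^1.$$
This is the Painlev\'e curve of the solution. The solutions of Picard and Hitchin
\cite{Hit} give an infinite family of examples: the modular curves $X_1(2,2N)$,
which classify elliptic curves with an embedding of $\IZ/2\times\IZ/2N$.

Boalch \cite{icosa,HG} constructed four more Painlev\'e curves of genus $\ge2$
from the icosahedral group. Exactly two of them are not hyperelliptic. One is a
plane quartic $\Pi_{40}$, on which $t$ has degree $40$. The other, $\Pi_{72}$, has
genus seven and carries a solution with $72$ branches. Boalch wrote it as a plane
octic over $\IQ$, in coordinates $p,q$, with ten nodes, two tacnodes and eight
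evident symmetries. (See also Vid\=unas--Kitaev \cite{VK}.) Lisovyy and Tykhyy
\cite{LT} then classified the algebraic solutions not of Riccati type, and their
list contains no further curves of genus $\ge2$. More recently Conte \cite{Conte}
simplified many solutions on this list. For $\Pi_{72}$ he retains the octic, and
describes eight as the minimal degree.

This article has two aims. The first is to find the best plane model of
$\Pi_{72}$, and all of its symmetries. Write $\varphi=(1+\sqrt5)/2$.

\begin{thmA}
{\rm 1)} The curve $\Pi_{72}$ is birational over $\IQ(\sqrt5)$ to the sextic
\begin{equation}\label{sextic}
(x_1^2+x_2^2)(x_2^2+x_3^2)(x_3^2+x_1^2)=3\,x_1^2x_2^2x_3^2,
\end{equation}
whose only singularities are three nodes. The $72$ branch solution is
\begin{equation}\label{solution}
y=\frac{f_1-f_3}{f_1-f_2},\qquad t=\frac{f_1^2-f_3^2}{f_1^2-f_2^2},\qquad
f_1=\frac{x_1(\varphi^{-1}x_2^2+\varphi\, x_3^2)}{(x_2^2+x_3^2)(x_1^4-x_2^2x_3^2)},
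\end{equation}
where $f_2,f_3$ are obtained from $f_1$ by permuting the indices cyclically.

{\rm 2)} Let $F$ be a subfield of $\IC$. The least degree of a plane curve
birational to $\Pi_{72}$ over $F$ is $6$ if $\sqrt5\in F$. Otherwise it is $7$ if
$\Pi_{72}$ has an $F$-point, and $8$ if it has none. For example it is $7$ over
$\IQ(i)$ and $8$ over $\IQ$.

{\rm 3)} We have $\Aut(\Pi_{72})=S_4\times\langle\iota\rangle$, where $S_4$ is the
group of Okamoto symmetries and $\iota$ is the involution $x_i\mapsto1/x_i$. This
involution fixes $t$ and is induced by the outer automorphism of the icosahedral
group.
\end{thmA}

Thus the octic is optimal over $\IQ$ but not over $\IC$. Part 3) also leads to a
correction of the last assertion of the theorem in \cite{HG}: exchanging $p$ and
$q$ on the octic is the product of an Okamoto symmetry with $\iota$, and so is not
itself an Okamoto symmetry.

The second aim is to remove the icosahedral hypothesis. We will allow every
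algebraic solution of \PVI, including the Riccati solutions, which are not counted
in \cite{HG}. Call the least degree of a complex plane curve birational to $\Pi$
the \emph{plane degree} of $\Pi$. Let $B$ (Bring's curve) and $C$ be the curves in
$\IP^4$ given by
$$B:\ \sum\xi_i=\sum\xi_i^2=\sum\xi_i^3=0,\qquad
C:\ \sum\xi_i=\sum\xi_i^2=\sum\xi_i^4=0.$$
The group $A_5$ acts on $B$, $C$ and the modular curve $X(10)$, and we write $/n$
for the quotient by a cyclic subgroup of $A_5$ of order $n$.

\begin{thmB}
The Painlev\'e curves of genus $\ge2$, counted together with their maps $t$, are
the curves $X_1(2,2N)$ with $N\ge7$ and precisely twenty others. The former are
not hyperelliptic. Of the latter exactly twelve are hyperelliptic, and the
remaining eight are as follows:
$$
\begin{array}{l|cccccccc}
&\Pi_{40}&\Pi_{72}&B&C&C/2&X(10)&X(10)/2&X(10)/3\\ \hline
\text{\rm branches}&40&72&60&60&30&60&30&20\\
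\text{\rm genus}&3&7&4&9&5&13&7&5\\
\text{\rm plane degree}&4&6&5&7&6&10&6&6
\end{array}
$$
\end{thmB}

Classically a hyperelliptic curve of genus $g$ has plane degree $g+2$, so this
gives the plane degree of all twenty curves. We do not determine the plane degrees
of the curves $X_1(2,2N)$. The enumeration in Theorem B rests on \cite{LT} and on
Schwarz's list. The curves of Riccati type are the ``Darboux curves'' of Vid\=unas
\cite{Vid}, who tabulated their genera. Our contribution to Theorem B is to decide
which curves are hyperelliptic and to find the plane degrees.

\section{Background}

We use the conventions of \cite{HG}, in which \PVI\ reads
\begin{align*}
y''=&\ \frac12\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)(y')^2
-\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)y'\\
&+\frac{y(y-1)(y-t)}{2t^2(t-1)^2}\Big((\theta_4-1)^2-\frac{\theta_1^2t}{y^2}
+\frac{\theta_3^2(t-1)}{(y-1)^2}+\frac{(1-\theta_2^2)t(t-1)}{(y-t)^2}\Big).
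\end{align*}
Okamoto's affine Weyl group $W$ of type $F_4$ acts on these equations \cite{Oka}.
It is generated by an affine Weyl group of type $D_4$ and the $24$ changes of
variable that permute the poles $0,t,1,\infty$ of the associated linear system.

\begin{defn}
Two Painlev\'e curves are counted as the same if they are isomorphic as covers of
the $t$-line, after a M\"obius transformation permuting $0,1,\infty$. An
\emph{Okamoto symmetry} of a solution is an automorphism $g$ of $\Pi$ such that
$(y\circ g,t\circ g)$ is the image of $(y,t)$ under an element of $W$ fixing
$\theta$.
\end{defn}

The group $\cF_2=\pi_1(\IP^1\setminus\{0,1,\infty\})$ acts on Okamoto's space of
initial conditions. The branches of an algebraic solution form a finite orbit, and
$t:\Pi\to\IP^1$ is the cover defined by this orbit. We will need three known
facts.

\smallskip
\noindent(F1) (\cite{IIS}, \cite[\S\S3--5]{Iwa}.) The Riemann--Hilbert map is an
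$\cF_2$-equivariant minimal resolution from the space of initial conditions onto
the cubic surface
$$X^2+Y^2+Z^2+XYZ-\omega_1X-\omega_2Y-\omega_3Z+\omega_4=4.$$
Here $X,Y,Z$ are the traces of the products $M_iM_j$ of monodromy matrices. With
$m_i=2\cos\pi\theta_i$, the constants $\omega_1,\omega_2,\omega_3$ are the sums
$m_im_j+m_km_l$ over the three splittings of the indices into pairs, and
$\omega_4=\sum m_i^2+\prod m_i$. The group $W$ acts by isomorphisms between the
spaces of initial conditions, so it preserves Painlev\'e curves. Its affine $D_4$
subgroup fixes $X,Y,Z$, and its other elements act through mapping classes and
sign changes of the $M_i$.

\smallskip
\noindent(F2) (\cite[Theorem 5.15]{IIS}.) The solutions lying in the exceptional
curves of this resolution are called \emph{Riccati solutions}. On each exceptional
curve the flow is linearised by a Gauss hypergeometric equation, and $\cF_2$ acts
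by the projective monodromy of that equation.

\smallskip
\noindent(F3) (\cite{LT}; the genera are tabulated in \cite{Conte}.) Up to $W$, a
non-Riccati algebraic solution is a Picard solution, or belongs to one of three
families of genus zero, or is one of $45$ exceptional solutions. The exceptional
solutions of genus $\ge2$ are those of \cite{HG}. They lie on $\Pi_{40}$,
$\Pi_{72}$ and two hyperelliptic curves, of genus $2$ and $3$, with $30$ and $36$
branches respectively.

\section{Plane models}

We write divisor classes additively and denote the canonical class by $K$. Upper
bounds for plane degrees will come from projection. In particular, take an
irreducible curve of degree $d\ge3$ on a smooth quadric in $\IP^3$. Projection from
a point of multiplicity $\mu$ on it is birational onto a plane curve of degree
$d-\mu$.

For lower bounds we will use two lemmas. The first is an instance of the classical
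method of adjoint curves (cf.\ \cite{CK}). Let $\Pi$ be the normalisation of an
irreducible plane sextic whose singularities are nodes at the three coordinate
points. Let $H$ be the class of a line and $N_i$ the divisor of degree two over
the $i$th node, and put
$$E_i=H-N_i,\qquad H'=2H-N_1-N_2-N_3.$$
Then $K=H+H'$, and $H'$ is the class of the net $(1/x_1:1/x_2:1/x_3)$.

\begin{lem}\label{nets}
{\rm a)} A class on $\Pi$ of degree $\le5$ with $h^0\ge2$ is one of $E_i$,
$E_i+P$, $H-P$, $H'-P$ for some $P\in\Pi$, and has $h^0=2$.

{\rm b)} The only classes of degree $6$ with $h^0\ge3$ are $H$ and $H'$. They are
distinct and have $h^0=3$.
\end{lem}

\begin{proof}
a) A general member $D$ of the moving part consists of at most five distinct
points, none on a coordinate line. The canonical system is cut out by the cubics
through the nodes. So by Riemann--Roch, $D$ and the three nodes fail to impose
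independent conditions on cubics. For at most eight points this happens only if
five are collinear or eight lie on a conic \cite[Proposition 1]{EGH}.

In the conic case $D\sim H'-P$. In the collinear case the line is not a coordinate
line, so it contains at most one node. If it contains none then $D\sim H-P$, and
if it contains one then $D$ contains a member of $|E_i|$. This gives the list.
In particular no class of degree $\le3$ moves, so $h^0(E_i)=2$. A class $L$ of
degree five with $h^0\ge3$ would give infinitely many moving classes $L-Q$ of
degree four, but there are only three.

b) Let $L$ be such a class. Then $L-Q$ is on the list in a) for every point $Q$,
so it has the same form for infinitely many $Q$. The form $E_i+P_Q$ is impossible,
since $L-E_i$ would be a moving class of degree two. If $L-Q\sim H-P_Q$ for two
points $Q\ne Q'$, then $Q+P_{Q'}\sim Q'+P_Q$. These divisors must be equal, so
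$P_Q=Q$ and $L\sim H$. The case of $H'$ is the same, and $h^0=3$ follows from a).

If $H\sim H'$ there would be nonzero linear forms with
$x_1\ell_1=x_2\ell_2=x_3\ell_3$ on the sextic, and hence identically. But a
nonzero quadratic form is not divisible by $x_1x_2x_3$.
\end{proof}

The inequality in the second lemma is a case of a bound of Shin \cite{Shin}. We
give a proof because we need the case of equality.

\begin{lem}\label{double}
Let $\pi:X\to Y$ be a double cover of a non-hyperelliptic curve of genus four,
branched at $12$ points, and write $\pi_*\cO_X=\cO_Y\oplus\cO_Y(-\eta)$. Then $X$
has plane degree at least $9$. If equality holds, then $\eta-T$ is effective for
the class $T$ of some pencil of degree three on $Y$.
\end{lem}

\begin{proof}
Let $V\subset H^0(L)$ be a net giving a plane model of degree $d\le9$. The bundle
$E=\pi_*L$ has rank two, and $\det E=\operatorname{Nm}L-\eta$ has degree
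$d-6\le3$. Hence $h^0(\det E)\le2$, and $\Lambda^2V\to H^0(\det E)$ has a kernel.
Every element of $\Lambda^2V$ is decomposable. So $V$ has a basis $s_0,s_1,s_2$
such that $s_0,s_1$ lie in a line subbundle $T\subset E$. Then $\deg T\ge3$, as
$Y$ is not hyperelliptic.

The net does not factor through $Y$, so $s_2$ gives a nonzero section of $E/T$.
Therefore $d=9$, $\deg T=3$, and $E/T$ is trivial. The inclusion $T\subset E$
gives $L=\pi^*T+D$ with $D$ effective. Thus $T=\det E=2T+\pi_*D-\eta$, that is,
$\eta-T\sim\pi_*D$.
\end{proof}

\section{Solutions}

We will first treat the $72$ branch solution, proving Theorem A. Then we will list
the Picard and Riccati curves, and finally compute the plane degrees in Theorem B.

\medskip
\noindent{\bf 72 branch genus seven: the sextic.}

\nobreak
We start from the formulae in \cite[\S4]{HG}, which use coordinates $j,v,w$. Put
$$k=j-1,\qquad D=k^2+5,\qquad G=k^2-5k-5.$$
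The coordinates on the octic are $p=w/(3kv)$ and $q=v/(3D)$. In these terms
$\Pi_{72}$ is the curve
\begin{equation}\label{kpq}
\begin{aligned}
9kD\,p^2&=-(2k-5)(2k^2+5k+20),\\
9D\,q^2&=-(k+2)(4k^2-5k+10).
\end{aligned}
\end{equation}
The solution has $\theta=(1,1,1,11)/12$. The function $t-\frac12$ is $pq$ times a
rational function of $k$, and Boalch's formula for $y$ becomes
\begin{equation}\label{oldy}
y=\frac12-\frac{3nq}{2mp}-\frac{(k^2-2k+10)\,\Delta}{81\,k^2D^2m\,p^2q},
\end{equation}
where
\begin{gather*}
m=(k+2)(2k-5)(k^3-10),\qquad n=k^3+30k^2+50,\\
\Delta=G\,(3D^2-G^2)(2k^2+2k+5)(k^2-2k+10).
\end{gather*}
Now define
\begin{equation}\label{map}
\begin{aligned}
x_1&=k+5+\sqrt5\,(k-1),&\qquad x_3&=3(kp+\sqrt5\,q),\\
x_2&=k+5-\sqrt5\,(k-1),& \bar x_3&=3(kp-\sqrt5\,q).
\end{aligned}
\end{equation}
From \eqref{kpq} we find
$$x_1x_2=x_3\bar x_3=-4G,\qquad x_1^2+x_2^2=12D,\qquad
x_3^2+\bar x_3^2=\frac{4G^2}{D}-12D.$$
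Hence
$$(x_1^2+x_2^2)(x_1^2+x_2^2+x_3^2+\bar x_3^2)=48G^2=3x_1^2x_2^2,$$
and multiplying by $x_3^2$ gives \eqref{sextic}.

The point $(x_1:x_2:x_3)$ determines $k$, then $x_3$ and $\bar x_3$, and then $p$
and $q$. So the map is birational onto its image. The image has genus seven, hence
degree at least six, and so it is the whole sextic. The coordinate points are
nodes; for example the tangent cone at $(0:0:1)$ is $x_1^2+x_2^2=0$. By the genus
formula there are no other singularities. Thus Lemma \ref{nets} applies to
$\Pi_{72}$.

\medskip
\noindent{\bf 72 branch genus seven: symmetries.}

\nobreak
By Lemma \ref{nets} every automorphism permutes $H$ and $H'$, and $\iota$
exchanges them. An automorphism fixing $H$ is a projective transformation
permuting the nodes, so it is monomial. A diagonal one must scale $x_i^4x_j^2$ and
$x_i^2x_j^4$ equally, so it is a change of signs. The signed permutations form a
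group $S_4$ in $\mathrm{PGL}_3(\IC)$ commuting with $\iota$. Hence
$\Aut(\Pi_{72})\cong S_4\times\IZ/2$, with centre $\langle\iota\rangle$.

Next we locate the Okamoto symmetries in this group. The parameters $\theta$ lie
on no reflection hyperplane of the affine $D_4$ group, and
$\theta_1=\theta_2=\theta_3=1-\theta_4$. So their stabiliser in $W$ is a copy of
$S_4$, acting by the $24$ changes of variable. The cubic surface in (F1) is the
smooth surface
$$X^2+Y^2+Z^2+XYZ=3.$$
For any solution equivalent to an icosahedral one, $X,Y,Z$ are traces of elements
of the binary icosahedral group, by (F1). So they lie in
$\{0,\pm1,\pm2,\pm\varphi,\pm\varphi^{-1}\}$. By inspection, the points of the
surface with such coordinates are obtained from
$$(0,\varphi,\varphi^{-1}),\quad(-1,\varphi,\varphi^{-1}),\quad
(1,1,-\varphi),\quad(1,1,\varphi^{-1})$$
by permutations and even sign changes. There are $24+24+12+12=72$ of them, so they
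are exactly the branches of our solution. Hence each of the $24$ changes of
variable carries the solution to itself. The resulting automorphisms are distinct,
since $y$ has degree greater than two over $\IC(t)$. So the Okamoto symmetries form
a group $S_4$.

The outer automorphism of the binary icosahedral group acts on traces by
$\sqrt5\mapsto-\sqrt5$. This permutes the $72$ points nontrivially. It commutes
with mapping classes and sign changes, since these act on our surface by
polynomials with integer coefficients. It therefore defines an involution of
$\Pi_{72}$ that fixes $t$ and commutes with the Okamoto symmetries. As $S_4$ has
trivial centre, this involution and the Okamoto symmetries generate all $48$
automorphisms. So the involution is central, and equals $\iota$. This proves
part 3) of Theorem A.

\begin{rmk}
Negating $q$ gives the Okamoto symmetry $(y,t)\mapsto(1-y,1-t)$. It sends
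$(x_1:x_2:x_3)$ to $(1/x_2:1/x_1:1/x_3)$. The group $S_4\times\IZ/2$ has only two
subgroups isomorphic to $S_4$. So the Okamoto symmetries are the signed even
permutations, and the products of $\iota$ with the signed odd permutations. The
exchange of $p$ and $q$ on the octic is the automorphism
$(k,p,q)\mapsto(-5/k,q,p)$ of \eqref{kpq}. By \eqref{map} it sends $(x_1:x_2:x_3)$
to $(-1/x_1:1/x_2:1/x_3)$, so it is not an Okamoto symmetry.
\end{rmk}

\begin{rmk}
The quartic has no such extra symmetry. Its equation in \cite{HG} is
$5(p^4+q^4)+6(p^2q^2+p^2+q^2)+1=0$, and in the coordinates
$(x_1:x_2:x_3)=(p+q:p-q:1)$ this becomes
$$\sum x_i^4+3\sum_{i<j}x_i^2x_j^2=0.$$
The only smooth quartics whose group properly contains $S_4$ are those of Fermat
and Klein \cite[\S6.5]{Dol}, and all their elliptic quotients have complex
multiplication. Our quartic covers the curve $u^2=5x^4+6x^2+5$, whose
$j$-invariant $148176/25$ is not integral. So $\Aut(\Pi_{40})=S_4$. All of these
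are Okamoto symmetries, since the two solutions on $\Pi_{40}$ are invariant under
the $24$ changes of variable \cite{Conte}.
\end{rmk}

\medskip
\noindent{\bf 72 branch genus seven: the solution.}

\nobreak
Substituting \eqref{map} in the functions $f_i$ gives
\begin{equation}\label{fs}
\begin{gathered}
x_3f_1=\frac{3kD}{8\Delta}(mp-3nq),\qquad
x_3f_2=\frac{3kD}{8\Delta}(-mp-3nq),\\
x_3f_3=\frac{k^2-2k+10}{108\,kD\,pq}.
\end{gathered}
\end{equation}
The first of these is the identity
$$8\Delta\,x_1x_3(\varphi^{-1}x_2^2+\varphi x_3^2)
=3kD\,(mp-3nq)(x_2^2+x_3^2)(x_1^4-x_2^2x_3^2).$$
To verify it, eliminate $p^2$ and $q^2$ using \eqref{kpq} and compare the
coefficients of $p$ and of $q$. The second follows by negating $q$, which sends
$x_3$ to $x_1x_2/x_3$ and hence $x_3f_1$ to $-x_3f_2$. For the third, note that
$$\varphi^{-1}x_1^2+\varphi x_2^2=4\sqrt5\,(k^2-2k+10),\qquad
x_3^4-x_1^2x_2^2=36\sqrt5\,kpq\,x_3^2.$$
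By \eqref{fs}, the expression \eqref{oldy} equals
$$\frac12+\frac{f_1+f_2}{2(f_1-f_2)}-\frac{f_3}{f_1-f_2}=\frac{f_1-f_3}{f_1-f_2}.$$

To find $t$, consider the sign changes of the $x_i$. They form the normal subgroup
of order four in the group of Okamoto symmetries. So they fix $t$ and send $y$ to
$$y,\qquad \frac ty,\qquad\frac{y-t}{y-1},\qquad\frac{t(y-1)}{y-t}.$$
The norms of $y$ and $1-y$ under this subgroup are thus $t^2$ and $(1-t)^2$. On
the other hand, negating $x_i$ negates $f_i$ and fixes the other two $f_j$. So the
same norms are $t_*^2$ and $(1-t_*)^2$, where $t_*=(f_1^2-f_3^2)/(f_1^2-f_2^2)$.
Hence $t=t_*$, which proves \eqref{solution} and completes part 1) of Theorem A.

\medskip
\noindent{\bf 72 branch genus seven: other ground fields.}

\nobreak
Over any $F$ the least degree is at least $6$ by the genus formula, and at most
$8$ because of the octic. It is $6$ if $\sqrt5\in F$, by \eqref{map}.

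Suppose $\sqrt5\notin F$. A plane model over $F$ gives a class $L$ without base
points, with $h^0(L)\ge3$, that is invariant under $\Aut(\IC/F)$. Negating
$\sqrt5$ changes the map \eqref{map} to
$(x_2:x_1:\bar x_3)=(1/x_1:1/x_2:1/x_3)$, and so exchanges $H$ and $H'$. By Lemma
\ref{nets} there is no sextic model over $F$.

If $\deg L=7$, then $K-L$ has degree five and $h^0\ge2$, so it is on the list in
Lemma \ref{nets}. It is not $H-P$ or $H'-P$, because $H'+P$ and $H+P$ have the
base point $P$. So $K-L=E_i+P$. The point $P$ is the only base point of this
invariant class, so it is an $F$-point.

Conversely let $P$ be an $F$-point. The class $E_3$ is that of the fibres of $k$,
so the system $|K-E_3|$ is defined over $\IQ$. It has $h^0=4$ and is cut out by
the conics through the first two nodes. It therefore maps $\Pi_{72}$ birationally
onto a curve of degree eight on a smooth quadric. Projecting from the image of $P$
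gives a plane model over $F$ of degree at most seven.

Finally $(k,p,q)=(-2,i,0)$ is a smooth point of \eqref{kpq}, defined over
$\IQ(i)$. There are no real points. Indeed one real point would give infinitely
many, but the first equation in \eqref{kpq} forces $0<k\le5/2$ and the second
forces $k\le-2$. This completes the proof of Theorem A.

\medskip
\noindent{\bf Picard solutions.}

\nobreak
An algebraic Picard solution corresponds to a torsion point, up to sign, of the
Legendre elliptic curve, and $\cF_2=\Gamma(2)/\pm1$ acts in the standard way. The
stabiliser of a point of order $r$ is conjugate in $\mathrm{SL}_2(\IZ)$ to
$\Gamma(2)\cap\pm\Gamma_1(r)$. So the curve is $X_1(2,2N)$ with
$2N=\operatorname{lcm}(2,r)$. It has genus $\le1$ for $N\le6$.

For $N\ge7$ no elliptic curve over a field of degree $\le2$ has a rational
subgroup of points $\IZ/2\times\IZ/2N$ \cite{Kam,KM}. But $X_1(2,2N)$ is defined
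over $\IQ$ and has a rational cusp. If it were hyperelliptic or of genus $\le1$,
it would have a map of degree two to $\IP^1$ over $\IQ$, and so infinitely many
points of degree $\le2$. Thus it has genus $\ge2$ and is not hyperelliptic.

\medskip
\noindent{\bf Riccati solutions: the list.}

\nobreak
By (F2), the curve of an algebraic Riccati solution is defined by a finite orbit
in $\IP^1$ of the projective monodromy group $\Lambda$ of a hypergeometric
equation. Suppose it has genus $\ge2$. Then all three local monodromies are
nontrivial. Also the orbit has at least three points, so $\Lambda$ is finite.

The group $\Lambda$ is not cyclic. Otherwise the equation would have two
independent solutions of the form $t^\alpha(t-1)^\beta$ times a polynomial. The
three exponents of each would have sum $\le0$. Since the local monodromies are not
scalar, these would be all six exponents of the equation. But these have sum $1$,
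by the Fuchs relation.

So the equation is irreducible and occurs in Schwarz's list. Conversely every
entry of that list does arise. For $\sum\theta_i=2$ the solutions of
$$t(t-1)y'=(\theta_4-1)y^2+\big((\theta_1+\theta_3)t+\theta_1+\theta_2-1\big)y-\theta_1t$$
solve \PVI. For $\theta_4\ne1$ this is the Riccati form of a hypergeometric
equation with exponent differences $1-\theta_i-\theta_j$ ($1\le i<j\le3$). These
can be any three numbers whose sum is not $1$, and the sum $1$ occurs only for
reducible equations.

Our curves are therefore the Galois $\Lambda$-covers of the $t$-line given by
Schwarz's list, and their quotients by the stabilisers of points of $\IP^1$. The
covers with branching orders $(2,2,r)$, $(2,3,r)$ for $r\le5$, and $(3,3,3)$ have
genus $\le1$. There remain the octahedral entry $(3,4,4)$ and eight icosahedral
entries.

As in \cite{icosa}, let $a,b,c,d$ be the classes in $A_5$ of the rotations by
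$\frac12,\frac13,\frac15,\frac25$ of a turn. The eight entries have types $acd$,
$b^2c$, $b^2d$, $bc^2$, $bd^2$, $bcd$, $c^3$, $d^3$. The outer automorphism
exchanges $c$ and $d$ without changing the cover. So there are six covers in all,
and Riemann--Hurwitz gives the following genera for their quotients
(cf.\ \cite[Table 1]{Vid}):
$$
\begin{array}{c|cccccc}
\text{order of stabiliser}&\text{octahedral}&b^2c&bc^2&acd&bcd&c^3\\ \hline
1&3&5&9&4&9&13\\
2&2&3&5&2&5&7\\
3&1&1&3&2&3&5\\
4\text{ or }5&0&1&1&0&1&1
\end{array}
$$

Sixteen entries are $\ge2$. These sixteen covers are distinguished from one
another by their degrees and Galois closures. Of the four curves in (F3), only the
one of genus two shares its degree and genus with an entry of the table. That
entry is of type $acd$, with ramification indices among $1,2,5$, whereas the
function $t$ of \cite{HG} has triple poles (at $s=-2$ in the notation there). So
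we have twenty distinct Painlev\'e curves.

All twenty have ramification indices $\le5$. (For the four curves in (F3), a Dehn
twist acts on the monodromy matrices by conjugating some of them by an element of
$A_5$.) On the other hand $X_1(2,2N)$ has a point of ramification index $N$. So
none of the twenty is in the Picard family. This proves the first sentence of
Theorem B.

\medskip
\noindent{\bf Riccati solutions: hyperelliptic curves.}

\nobreak
We will use the fact that a quotient of a hyperelliptic curve is hyperelliptic or
has genus $\le1$.

\emph{The first three columns.} The map $\IP^1\to\IP^1/\Lambda$ has branching
orders $(2,r,s)$, where we take $s$ odd. Pull it back along the double cover of
$\IP^1/\Lambda$ branched at the points of orders $2$ and $s$. The result is
connected, since $s$ is odd, and is a double cover of $\IP^1$. It is also a
$\Lambda$-cover with branching orders $(r,r,s)$, whose two local monodromies of
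order $r$ are conjugate. Taking $(r,s)=(4,3),(3,5),(5,3)$ gives the covers in the
first three columns. These columns thus contribute seven hyperelliptic curves.

\emph{Type $acd$.} The cover is classically Bring's curve $B$. It is a canonical
curve on a smooth quadric, so it is not hyperelliptic. Its two quotients of genus
two are hyperelliptic.

\emph{Type $bcd$.} The coordinates of a point of $C$ are the roots of a polynomial
$\xi^5+\alpha\xi^2+\beta$ with $(\alpha,\beta)\ne(0,0)$. Such a polynomial has at
least four distinct roots. So the vectors $(1)$, $(\xi_i)$, $(\xi_i^3)$ are
independent, and $C$ is smooth. It has type $(4,4)$ on a smooth quadric, so it has
genus nine and $K=\cO(2)$. In particular it is not hyperelliptic.

The cover $C\to C/S_5$ has branching orders $5$ at $\alpha=0$, $6$ at $\beta=0$,
and $2$ at the remaining zero of the discriminant. The last two local monodromies
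are odd. So $C\to C/A_5\cong\IP^1$ has branching orders $(3,5,5)$, and $C$ must be
the cover of type $bcd$.

A transposition fixes $8$ points of $C$, a three-cycle fixes $2$, and a double
transposition fixes none. By Riemann--Hurwitz the quotient of $C$ by
$\langle(12),(123)\rangle$ has genus $0$, so $C/3$ is hyperelliptic. The quotient
by $\langle(12),(34)\rangle$ has genus $1$, so $C/2$ is bielliptic. By the
Castelnuovo--Severi inequality, a bielliptic curve of genus five is not
hyperelliptic.

\emph{Type $c^3$.} The cover is $X(10)\to X(2)$, which has branching orders
$(5,5,5)$. The group $\mathrm{PSL}_2(\IZ/10)=A_5\times S_3$ acts on $X(10)$. The
quotient by $S_3$ is the icosahedral sphere $X(5)$, and this quotient map is
branched only over the $12$ vertices, with order two. The curve $X(10)/2$ is
defined by $\Gamma_0(10)\cap\Gamma^0(10)$, so it is isomorphic to $X_0(100)$. This
is not hyperelliptic \cite{Ogg}, and so neither is $X(10)$.

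Now $X(10)/3$ is an $S_3$-cover of $X(5)/3\cong\IP^1$. Take as coordinate $u$ the
cube of a stereographic coordinate along a threefold axis. The branching order is
three at $u=0,\infty$, and two at the four images of the vertices. These four
values of $u$ have distinct moduli, as the vertices lie at four different heights
along the axis. So the only map $u\mapsto\lambda u$ preserving them is the
identity. Hence at most one nontrivial M\"obius transformation preserves the
branching data. One such is induced by an involution $\sigma\in A_5$ reversing the
axis.

A hyperelliptic involution of $X(10)/3$ would be central, so it would descend to
the $u$-line. It would therefore lie in $\langle\sigma\rangle\times S_3$, and so
equal $\sigma$. But $\sigma$ has no fixed points on $X(10)/3$, since the point
stabilisers of $A_5$ on $X(10)$ have order $1$ or $5$. So $X(10)/3$ is not
hyperelliptic.

Adding the two hyperelliptic curves in (F3), we get $7+2+1+2=12$ hyperelliptic
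curves. The other eight are those listed in Theorem B.

\medskip
\noindent{\bf Riccati solutions: plane degrees.}

\nobreak
The entries for $\Pi_{40}$ and $\Pi_{72}$ are already known, so six remain.

\emph{Genus four and five.} Projecting the canonical curve from general points on
it gives a plane quintic for $B$, and plane sextics for $C/2$ and $X(10)/3$. The
quintic is optimal by the genus formula. A plane quintic of genus five has a
double point, and so a pencil of degree three, which is unique by
Castelnuovo--Severi. Any involution then preserves some divisor of this pencil,
and so has a fixed point. But $X(10)/3$ has the involution $\sigma$ without fixed
points. The curve $C/2$ has one too, because a Klein four-group in $A_5$ acts
freely on $C$. So both have plane degree $6$.

\emph{Genus seven.} Let $\tau$ be an involution in the factor $S_3$. Then
$X(10)/\tau$ is an $A_5$-cover of $X_0(2)$ with branching orders $(2,5,5)$, so it
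is $B$. Thus the quotient of $X(10)/2$ by $\tau$ has genus two, and $X(10)/2$ has a
$\tau$-invariant function of degree four. Take two such functions, for two
different involutions $\tau$. The field they generate has index $1$, $2$ or $4$.

Index $4$ would make a function of degree four invariant under $S_3$, which is
impossible. With index $2$ the image in $\IP^1\times\IP^1$ has type $(2,2)$. Then
$X_0(100)$ would be hyperelliptic or bielliptic, which it is not \cite{Ogg,Bars}.
So $X(10)/2$ is birational to a curve of type $(4,4)$. This curve is singular,
since $7<9$. Projection from a singular point gives degree at most $6$, which is
optimal by the genus formula.

\emph{Genus nine.} Projecting $C$ from one of its points gives degree $7$. The
genus formula excludes degree $\le5$. A sextic model would give a pencil of degree
five without base points. A general member of it is a set of five points failing
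to impose independent conditions on quadrics. Four of them must be collinear.
(Otherwise, for each of the five points, the other four lie on two planes that
miss it.) Their line lies on the quadric containing $C$, so they form a fibre of
one of the rulings. The fifth point is off this line, so the five points impose
four conditions and their class has $h^0=2$. The fifth point is therefore a base
point, a contradiction.

\emph{Genus thirteen.} Let $r(z)$ be a Hauptmodul for $X(5)$. Then $r(2z)$ and
$r(z/2)$ are functions of degree $360/60=6$ on $X(10)$. The field they generate
contains $j(2z)$ and $j(z/2)$, where $j$ is now the modular invariant, and these
generate the function field of $X(2)$. No nontrivial element of the Galois group
$A_5$ of $X(10)\to X(2)$ fixes $r(2z)$. So $X(10)$ is birational to a curve of
type $(6,6)$. This curve is singular, since $13<25$, and projection gives plane
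degree at most $10$.

For the lower bound apply Lemma \ref{double} to $X(10)\to X(10)/\tau=B$. The curve
$B$ has exactly two pencils $T,T'$ of degree three, with $T+T'=K$. Both are
preserved by $A_5$, as is $\eta$. The orbits of $A_5$ on $B$ have at least $12$
points, and exactly two have $12$. Put $\epsilon=T-T'\ne0$. The ramification
divisors of the two pencils are
$$R\sim K+2T=2K+\epsilon,\qquad R'\sim K+2T'=2K-\epsilon.$$
They are invariant and of degree $12$, so each is one of the two short orbits.

We claim that $\epsilon$ has order five. First $R\ne R'$. Otherwise $2T\sim2T'$,
and since $h^0(2T)=3$ the two pencils would define the same map. Next, the
equivariant map $B\to\IP^1$ defined by $T$ sends both $R$ and $R'$ onto the $12$
vertices of an icosahedron. Pulling the vertices back gives
$12T\sim2R+R'\sim7T+5T'$, so $5\epsilon=0$.

Now suppose the plane degree is $9$. Then $\eta-T$ is effective, after relabelling
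the pencils if necessary. This class is invariant, and there is no invariant
effective divisor of degree three. So the class moves, and is $T$ or $T'$. Hence
$2\eta-2K$ is $2\epsilon$ or $0$. But $2\eta$ is the class of the branch divisor,
which is an orbit of $12$ points, so $2\eta-2K=\pm\epsilon$. This is impossible
when $\epsilon$ has order five. So $X(10)$ has plane degree $10$, and Theorem B is
proved.

\end{document}
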